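# ANTISPECIAL REPRESENTATIONS AND UNIPOTENT CLASSES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $W$ be the Weyl group of an almost simple complex group. We determine the fibres of Springer's map on every family of $W$ in terms of Lusztig's new basis. We show that among the unipotent classes attached to the constituents of a left cell representation there is a smallest one, that of the antispecial constituent. This settles Lusztig's conjecture on antispecial representations. Its injectivity statement always holds. Its surjectivity statement holds except in types $G_2,F_4,E_8$, where exactly one class is missed.

## Introduction

**0.1.** Let $G$ be an almost simple group over $\mathbf C$, with Weyl group $W$ and set of unipotent classes $\mathcal U$. For $C,C'\in\mathcal U$ we write $C\le C'$ if $C$ lies in the closure of $C'$. Let $\gamma:\mathrm{Irr}(W)\to\mathcal U$ be the surjection obtained from Springer's correspondence by forgetting the local system. The unit representation goes to the regular class.

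Let $c\subset\mathrm{Irr}(W)$ be a family, $E_c$ its special member and $C_c=\gamma(E_c)$. Let $Con_c$ be the set of constructible (equivalently, left cell) representations with constituents in $c$. In [L19] Lusztig constructed a basis $\mathbf B_c$ of $\mathbf Z[c]$ which consists of representations and contains $Con_c$. Exactly one bijection $c\to\mathbf B_c$, $E\mapsto[E]$, makes each $E$ a constituent of $[E]$. As in [L26], $E$ is called *antispecial* if $[E]\in Con_c$, and $c^{as}$ is the set of such $E$.

The main result of [L26] identifies $c^{as}$, in classical types, with the set of symbols having the largest possible number of descents. In [L26, 3.7] it is conjectured that

(a) every unipotent class is $\gamma(E)$ for some antispecial $E$;

(b) distinct antispecial representations in the same family have distinct images under $\gamma$.

We decide both statements by describing $\gamma$ on the whole of $c$.

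**0.2.** A finite group $\mathcal G_c$ is attached to $c$ in [L84]. Each $E\in c$ is labelled by a pair $(x,\rho)$, taken up to conjugacy, where $x\in\mathcal G_c$ and $\rho$ is an irreducible representation of the centralizer $Z(x)$. By [L19, 0.4], $[E]$ has the form $S_{H,H'}$ for a pair of subgroups $H\triangleleft H'$ of $\mathcal G_c$, well defined up to conjugacy. Here the coefficient of $(x,\rho)$ in $S_{H,H'}$ is the multiplicity of $\rho$ in the image of
$$\mathbf C[(\mathcal G_c/H)^x]\to\mathbf C[(\mathcal G_c/H')^x].$$
We have $E\in c^{as}$ if and only if $H=H'$. We put $H_E=H$.

When $|c|\ne2$ we use the labelling attached to $G$ in [L14, 0.4, 0.5]. It has the following property.

(a) For $E=(x,\rho)\in c$ we have $\gamma(E)=C_c$ if and only if $x=1$.

This choice affects $c^{as}$ only in types $G_2,F_4$; see 3.5. When $|c|=2$, which happens for three families in types $E_7,E_8$, no labelling is needed.

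**Theorem 0.3.** *Let $c$ be a family and let $E,E'\in c$.*

(a) *If $|c|\neq2$, then $\gamma(E)=\gamma(E')$ if and only if $H_E,H_{E'}$ are conjugate. If $|c|=2$, then $\gamma$ is constant on $c$.*

(b) *If $E'$ is a constituent of $[E]$, then $\gamma(E)\le\gamma(E')$.*

(c) *$\gamma$ restricts to a bijection $c^{as}\to\gamma(c)$ if $|c|\notin\{4,11,17\}$, and to a bijection $c^{as}\to\gamma(c)-\{C_c\}$ otherwise.*

The sizes $4,11,17$ occur once each, in types $G_2,F_4,E_8$.

**Corollary 0.4.** (a) *Among the classes attached to the constituents of a left cell representation there is a smallest one. This class and the family determine the representation.*

(b) *Statement 0.1(b) holds for every $G$.*

(c) *Statement 0.1(a) holds in types $A_n,B_n,C_n,D_n,E_6,E_7$. In types $G_2,F_4,E_8$ it fails for exactly one class, namely $G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$ respectively.*

The case of a semisimple group follows by taking products. In [L26] the conjecture is reported as verified in exceptional types. For 0.1(a) this needs the correction above: already $G_2$ has five unipotent classes and only four antispecial representations.

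**0.5.** The fibre of $\gamma|_c$ over $C_c$ was found in [L14]. The relation between the labels $(x,\rho)$ and the classes in the special piece of $C_c$ was studied in [L97] and [AS08]. In general $\gamma(c)$ is larger than that piece; see 1.11. The partition of $c$ according to $H_E$ was determined in [L24], where it serves to define almost special representations. Theorem 0.3(a) identifies it with Springer's partition.

The theorem is trivial when $|c|=1$, in particular in type $A_n$. The other classical types are treated in §§1, 2. There we also extend the main result of [L26] to all of $c$: if the symbol of $E$ has $d$ descents, then $[E]$ has $2^d$ constituents. The exceptional types are treated in §3, using published tables. In §4 we consider characteristic $2$, and we extend 0.4(a) to unequal parameters and the generalized Springer correspondence for orthogonal groups.

## 1. Types $B_n$ and $C_n$

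**1.1.** A *symbol of defect* $r\ge0$ is a pair $\Lambda=(T^+,T^-)$ of subsets of $\mathbf N$,
$$T^+=\{t^+_1<\dots<t^+_{m+r}\},\qquad T^-=\{t^-_1<\dots<t^-_m\}.$$
Two symbols of the same defect are *equivalent* if their entries agree, counted with multiplicity.

Let $z_0<\dots<z_{l-1}$ be the entries which occur only once. The *path* of $\Lambda$ is the function $h:[0,l]\to\mathbf Z$ such that $h(0)=0$ and $h(i+1)-h(i)=\pm1$ for $z_i\in T^\pm$. We call $h(i+1)-h(i)$ *step* $i$. The symbols in an equivalence class correspond bijectively to the paths with $l$ steps from $0$ to $r$.

In this section $G$ is $SO_{2n+1}$ or $Sp_{2n}$ unless stated otherwise. We put
$$s=0\ \text{ for orthogonal groups},\qquad s=1\ \text{ for symplectic groups}.$$
Fix $m\ge n$. By [L84, Ch. 4], $\mathrm{Irr}(W)$ is indexed by the symbols of defect $1$ whose entries have sum $n+m^2$, and the families are the equivalence classes. Fix a family $c$ and write $l=2p+1$. We write $E_\Lambda$ or $E_h$ for its members. The path $h_0$ of $E_c$ is $0,1,0,1,\dots,0,1$.

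Delete the repeated entries from both rows of $\Lambda$, and then interlace what remains to get a sequence $(a_1,b_1,a_2,\dots,b_p,a_{p+1})$. Let $S(\Lambda)$ be its set of descents. (This is the set in [L26, 1.1], provided the deletion is done first. Thus the rows $\{0,1,2\},\{2,3\}$ give $(0,3,1)$.)

The entry $b_j$ takes part in no descent if $a_j<b_j<a_{j+1}$, and in exactly one otherwise. The first case means that the step of $b_j$ starts at height $1$. Hence

(a) $p-|S(\Lambda)|$ is the number of steps of $h$ from height $1$ to height $0$.

**1.2.** A *diagram* on $[0,l-1]$ is a set $\beta$ of disjoint noncrossing pairs $\{i<i'\}$, called *cups*, such that every point between the ends of a cup belongs to a cup. Points which belong to no cup are *free*. The ends of a cup have opposite parities, and the free points $u_0<u_1<\cdots$ satisfy $u_a\equiv a\bmod2$.

Let $l=2p+1$. A path is *adapted* to $\beta$ if its steps at the two ends of each cup are opposite and its step at $u_a$ is $(-1)^a$ for each $a$. There are $2^{|\beta|}$ such paths, and $h_0$ is one of them. Let $\mathbf E_\beta$ be the sum of the corresponding $E_h$. The construction in [L19, §§1, 2] can be stated as follows.

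(a) $\beta\mapsto\mathbf E_\beta$ is a bijection from the set of diagrams onto $\mathbf B_c$. We have $\mathbf E_\beta\in Con_c$ if and only if $|\beta|=p$.

Here is the dictionary. Let $V$ be the $\mathbf F_2$-vector space of subsets of $[0,2p]$ of even size, with basis $e_i=\{i-1,i\}$, $i\in[1,2p]$. We identify $E_h$ with the set of steps at which $h$ differs from $h_0$, an element of $V$. The cup $\{i,i'\}=e_{i+1}+\dots+e_{i'}$ is the interval $[i+1,i']$ of [L19, 1.1]. The operation $t_i$ used there to generate the basis inserts a cup $\{i-1,i\}$. The constituents of $\mathbf E_\beta$ form the subspace $\langle\beta\rangle$ spanned by the cups.

**1.3.** For $j\in[0,l]$ let $\delta_\beta(j)$ be the number of cups $\{i,i'\}$ with $i<j\le i'$. The difference $\delta_\beta(i+1)-\delta_\beta(i)$ is $1$, $-1$ or $0$ according as $i$ is a left end, a right end or free. Thus $\delta_\beta$ determines $\beta$.

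Let $\eta_\beta(j)\in\{0,1\}$ be the parity of the number of free points $<j$. If $h$ is adapted to $\beta$, then $h(j)-\eta_\beta(j)$ is the sum of the steps at the left ends of the cups counted by $\delta_\beta(j)$.

For a cup $\{i,i'\}$, the function $\eta_\beta$ is constant on $[i,i'+1]$. Let $h_\beta$ be the adapted path whose step at the left end of each cup is $-1$ if this constant is $0$, and $1$ otherwise. Then
$$h_\beta(j)=-\delta_\beta(j)\ \text{ if }\eta_\beta(j)=0,\qquad h_\beta(j)=1+\delta_\beta(j)\ \text{ if }\eta_\beta(j)=1.$$
Consequently, for every adapted $h$ we have, pointwise,

(a) $|h-s|\le\delta_\beta+|\eta_\beta-s|=|h_\beta-s|$.

The path $h_\beta$ is another form of the vector $\epsilon(B)$ of [L19, 1.6, 1.9].

**Proposition 1.4.** *Let $E_\Lambda\in c$. The path of $\Lambda$ is $h_\beta$ for a unique $\beta$. We have $[E_\Lambda]=\mathbf E_\beta$ and $|\beta|=|S(\Lambda)|$. In particular $[E_\Lambda]$ has exactly $2^{|S(\Lambda)|}$ constituents.*

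Since $\delta_\beta=\max(-h_\beta,h_\beta-1)$, the map $\beta\mapsto h_\beta$ is injective. It is bijective because $|\mathbf B_c|=|c|$. As $E_{h_\beta}$ occurs in $\mathbf E_\beta$, the uniqueness in 0.1 gives $[E_{h_\beta}]=\mathbf E_\beta$.

The steps of $h_\beta$ between heights $0$ and $1$ are exactly those at the $2(p-|\beta|)+1$ free points. Of these, $p-|\beta|$ go down. Now apply 1.1(a). ∎

The case $|S(\Lambda)|=p$ gives [L26, 1.5].

**1.5.** Let $\Lambda$ be a symbol of any defect. For integers $k\ge1$, $b\ge0$ let $U_{k,b}(\Lambda)$ be the multiset formed by all the numbers
$$t_i^++k(i-1),\qquad t_i^-+k(i-1)+b.$$
For multisets $U,U'$ of the same size, write $U\preceq U'$ if, for every $j$, the sum of the $j$ smallest elements of $U$ is at least the corresponding sum for $U'$.

**Lemma 1.6.** *Let $\Lambda,\Lambda'$ be equivalent symbols of defect $r$, with paths $h,h'$.*

(a) *$U_{k,b}(\Lambda)=U_{k,b}(\Lambda')$ if and only if $|kh-b|=|kh'-b|$.*

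(b) *If $|h'-b|\le|h-b|$ pointwise, then $U_{1,b}(\Lambda)\preceq U_{1,b}(\Lambda')$.*

Choose $M$ larger than all entries. For $x\in[0,M]$ put
$$y^+(x)=x+k\,|\{t\in T^+;t<x\}|,\qquad y^-(x)=x+b+k\,|\{t\in T^-;t<x\}|.$$
Let $U^*(\Lambda)$ be the multiset of all these values. The function $y^+$ is strictly increasing. The integers it skips are $e+1,\dots,e+k$, where $e$ runs through the numbers $y^+(t_i^+)=t_i^++k(i-1)$. A similar statement holds for $y^-$. So, for an indeterminate $q$,
$$\sum_{e\in U^*(\Lambda)}q^e+(q+\dots+q^k)\sum_{e\in U_{k,b}(\Lambda)}q^e=\sum_{e=0}^{M+k(m+r)}q^e+\sum_{e=b}^{M+km+b}q^e.\tag{c}$$
The right side is the same for $\Lambda'$. Hence $U_{k,b}(\Lambda)=U_{k,b}(\Lambda')$ if and only if $U^*(\Lambda)=U^*(\Lambda')$.

The mean $\mu(x)$ of $y^+(x),y^-(x)$ depends only on the equivalence class. These two values are $\mu(x)\pm f(x)/2$, where $f(x)=|kh(j)-b|$ and $j$ is the number of $i$ with $z_i<x$. Every $j\in[0,l]$ arises from some $x$. Define $f'$ similarly from $h'$.

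If $f=f'$, then $U^*(\Lambda)=U^*(\Lambda')$. Otherwise let $x$ be minimal with $f(x)\ne f'(x)$, say $f(x)>f'(x)$. Remove from both multisets the contributions of the arguments $<x$, which coincide. What remains of $U^*(\Lambda)$ contains $\mu(x)-f(x)/2$. By monotonicity, all that remains of $U^*(\Lambda')$ is at least $\mu(x)-f'(x)/2$, which is larger. So the multisets differ, and (a) holds.

Now let $k=1$ and $f'\le f$. For a convex function $\phi$, the sum $\phi(\mu+t)+\phi(\mu-t)$ is nondecreasing in $t\ge0$. Thus the sum of $\phi$ over $U^*(\Lambda)$ is at least its sum over $U^*(\Lambda')$. By (c),
$$\sum_{e\in U_{1,b}(\Lambda)}\phi(e+1)\le\sum_{e\in U_{1,b}(\Lambda')}\phi(e+1).$$
The sum of the $j$ smallest elements of a multiset $U$ equals $\max_a\big(ja-\sum_{e\in U}\max(a-e,0)\big)$. Taking $\phi(t)=\max(a+1-t,0)$ for each $a$ gives (b). ∎

When $k=1$ and $\Lambda'$ is special, (a) corresponds to Lemmas 1.2 and 2.2 of [L14].

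**1.7.** In this subsection $G$ is any $SO_N$ or $Sp_N$. Fix $L\ge N$, with $L\equiv N\bmod 2$ for $SO_N$ and $L$ odd for $Sp_N$. For $C\in\mathcal U$ let $\lambda_1\le\dots\le\lambda_L$ be the sizes of the Jordan blocks, padded with zeros. The parts with $\lambda_i-1+s$ odd fall into pairs of equal consecutive parts. We form a multiset $U(C)$ as follows:

- a part with $\lambda_i-1+s=2a$ contributes $a+i-1$;
- a pair $\lambda_i=\lambda_{i+1}$ with $\lambda_i-1+s=2a-1$ contributes $a+i-1$ twice.

These numbers arise in nondecreasing order. If $\sigma_j=\sum_{i\le j}(\lambda_i-1+s)$, the $j$ smallest of them have sum $\lceil\sigma_j/2\rceil+\binom j2$.

For a symbol with $L$ entries, the explicit Springer correspondence [L84a, 11.6, 11.7, 12.3, 13.3] gives

(a) $U(\gamma(E_\Lambda))=U_{1,s}(\Lambda)$.

We also need the following standard fact, whose proof we include.

(b) If $C,C'$ are not very even classes of type $D$ and $U(C)\preceq U(C')$, then $C\le C'$. In particular $U(C)$ determines such a $C$.

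For these classes the closure order is the dominance order [CM93, 6.2.5]. So we must show that $\sigma_j\ge\sigma'_j$ for all $j$, where $\sigma'$ refers to $C'$. We know that $\lceil\sigma_j/2\rceil\ge\lceil\sigma'_j/2\rceil$ for all $j$.

Suppose that $\sigma_j<\sigma'_j$. Then $\sigma_j$ is odd, so $\lambda_j,\lambda_{j+1}$ form a pair and $\sigma_{j\pm1}$ are even. It follows that $\sigma'_{j\pm1}\le\sigma_{j\pm1}$. Since the parts of $C'$ are nondecreasing,
$$2\sigma'_j\le\sigma'_{j-1}+\sigma'_{j+1}\le\sigma_{j-1}+\sigma_{j+1}=2\sigma_j,$$
a contradiction.

**Proposition 1.8.** *Let $E_h,E_{h'}\in c$. Then $\gamma(E_h)=\gamma(E_{h'})$ if and only if $|h-s|=|h'-s|$. If $|h'-s|\le|h-s|$, then $\gamma(E_h)\le\gamma(E_{h'})$.*

Combine 1.7 with Lemma 1.6 for $k=1$, $b=s$. ∎

Together with 1.3(a) and 1.4, this proves 0.3(b).

**1.9.** We prove 0.3(c). Put $f_\beta=|h_\beta-s|=\delta_\beta+|\eta_\beta-s|$. Let $u_0<\dots<u_{2d}$ be the free points of $\beta$. Let $\hat\beta$ be obtained from $\beta$ by adding the cups $\{u_a,u_{a+1}\}$ for all $a\in[0,2d-1]$ with $a\equiv s\bmod2$ (compare [L24, 1.6]). This diagram has a single free point, which is $u_{2d}$ if $s=0$ and $u_0$ if $s=1$.

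(a) $f_{\hat\beta}=f_\beta$.

Indeed, the set of $j$ with $\eta_\beta(j)\ne s$ is the disjoint union of the intervals $[u_a+1,u_{a+1}]$ of the added cups and one further interval. The latter is $[u_{2d}+1,l]$ if $s=0$ and $[0,u_0]$ if $s=1$. On the intervals of the added cups $\delta_{\hat\beta}=\delta_\beta+1$, and elsewhere $\delta_{\hat\beta}=\delta_\beta$. The further interval is exactly the set where $\eta_{\hat\beta}\neq s$.

(b) A diagram $\beta$ with a single free point $u$ is determined, among such diagrams, by $f_\beta$.

Indeed, $\delta_\beta(u)=\delta_\beta(u+1)=0$. Hence $u$ is the largest zero of $f_\beta$ if $s=0$, and $u+1$ is the smallest zero if $s=1$. From $u$ we recover $\eta_\beta$, then $\delta_\beta$, then $\beta$.

For $E=E_{h_\beta}$ put $\hat E=E_{h_{\hat\beta}}$. By 1.2(a) and 1.4, the map $E\mapsto\hat E$ sends $c$ to $c^{as}$ and is the identity on $c^{as}$. From (a), (b) and 1.8 we get

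(c) $\gamma(\hat E)=\gamma(E)$; moreover $\gamma(E)=\gamma(E')$ if and only if $\hat E=\hat E'$.

This proves 0.3(c).

**1.10.** We prove 0.3(a). Write $V=V^0\oplus V^1$, where $V^\epsilon$ is spanned by the $e_i$ with $i\equiv\epsilon\bmod2$. By [L14, 3.2, 3.3] we have $\mathcal G_c=V^s$, its character group is $V^{1-s}$, and the label of an element of $c\subset V$ is given by its two components. (Interchanging $V^0$ and $V^1$ turns $S_{H,H'}$ into $S_{H'^\perp,H^\perp}$, so the description of $[E]$ in 0.2 applies for either $s$.)

As $\mathcal G_c$ is abelian, $S_{H,H'}$ is the sum of the $(x,\rho)$ with $x\in H$ and $\rho|_{H'}=1$. Hence for $E=E_{h_\beta}$ we have $H_E=\pi\langle\beta\rangle$, where $\pi:V\to V^s$ is the projection.

Consider an added cup $\{u_a,u_{a+1}\}$ of $\hat\beta$. Let $\{i_1,i'_1\},\dots,\{i_g,i'_g\}$ be the outermost cups of $\beta$ between its ends. In $V$ we have
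$$\{u_a,u_{a+1}\}+\sum_{t=1}^g\{i_t,i'_t\}=e_{i_1}+\dots+e_{i_g}+e_{u_{a+1}}.$$
All indices on the right have the parity of $u_a+1$, that is, of $s+1$. So $\pi$ kills the right side. It follows that $\pi\langle\hat\beta\rangle=\pi\langle\beta\rangle$, that is, $H_{\hat E}=H_E$.

Now $[\hat E]=S_{H_E,H_E}$, so $\hat E$ and $H_E$ determine each other. Hence 0.3(a) follows from 1.9(c).

**1.11.** By [LS25], $|Con_c|$ is the Catalan number $\frac1{p+2}\binom{2p+2}{p+1}$. By 0.3(c) this is also $|\gamma(c)|$.

For example, let $G=Sp_{12}$ and let $c$ be the family whose reduced symbols have entries $0,1,2,3,4$. The antispecial symbols, their classes, and the sizes of the fibres of $\gamma|_c$ are as follows.

| $T^-$ | $\{2,4\}$ | $\{0,4\}$ | $\{3,4\}$ | $\{0,2\}$ | $\{0,1\}$ |
|---|---|---|---|---|---|
| Jordan type | $4422$ | $44211$ | $4332$ | $43311$ | $42222$ |
| size of fibre | 4 | 2 | 2 | 1 | 1 |

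The last class is itself special, so it lies outside the special piece of $C_c$.

## 2. Type $D_n$

**2.1.** Let $G=SO_{2n}$, so that $s=0$, and fix $m\ge n$. We now use symbols of defect $0$ with entries of sum $n+m^2-m$, taken up to interchange of the rows. A symbol with equal rows gives two families with one element each. The remaining families are the equivalence classes of symbols with distinct rows [L84, Ch. 4].

Let $c$ be such a family, and write $l=2p+2$. We order the rows so that $z_{l-1}\in T^-$. Each path then ends with a step from $1$ to $0$. Removing this step identifies $c$ with the set of paths with $2p+1$ steps from $0$ to $1$.

Under this identification, $\mathbf B_c$ and $Con_c$ are given by 1.2(a); see the proof of [L26, 2.4]. The labels are as in 1.10 with $\mathcal G_c=V^0$; see [L14, 3.3]. We define $S(\Lambda)$ as in 1.1 after removing $z_{l-1}$, which takes part in no descent.

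**Proposition 2.2.** *Propositions 1.4 and 1.8 and Theorem 0.3 hold for $c$.*

The proof of 1.4 is unchanged. If $C$ is very even, every element of $U(C)$ has even multiplicity. For $U_{1,0}(\Lambda)$ this happens only when the rows of $\Lambda$ are equal. So $\gamma(c)$ contains no very even class, and 1.7(b) applies.

All the full paths end at $0$. Hence the conditions $|h'|=|h|$ and $|h'|\le|h|$ are not affected by removing the last step. Thus 1.8 follows from Lemma 1.6 with $r=0$. The deductions in 1.8–1.10 now apply as they stand. ∎

In particular, $E_\Lambda$ is antispecial if and only if $|S(\Lambda)|=p$. In the notation of [L26, §2] this number is $p(c)-1$, which should replace $p(c)$ in [L26, 2.3].

## 3. Exceptional types

**3.1.** Let $G$ be of exceptional type. We use the tables of families and of the Springer correspondence in [C85, 13.2, 13.3] and [S85], with the names in [C85]. The closure order is taken from [S82].

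If $|c|=2$, both members of $c$ go to the same class. It is $A_4+A_1$ in type $E_7$, and $A_4+A_1$ or $E_6(a_1)+A_1$ in type $E_8$. Since $|c^{as}|=1$, the theorem holds in this case.

Assume from now on that $|c|\ge3$. Then $\mathcal G_c$ is a symmetric group $S_d$ with $2\le d\le5$. For $x\in S_d$ let $Y(x)$ be the smallest Young subgroup containing $x$; it consists of the permutations preserving each orbit of $x$. The lists in [L24, 2.3] state the following.

(a) For $E=(x,\rho)\in c$ we have $H_E=Y(x)$, with one exception: if $|c|\in\{11,17\}$ and $E=(g'_2,\epsilon')$, then $H_E=\Delta_8$.

Here $g'_2$ is a product of two disjoint transpositions, and $\Delta_8=Z(g'_2)\subset S_4$ is dihedral of order $8$.

**3.2.** We check three facts.

(a) $\gamma(E)$ depends only on the conjugacy class of $H=H_E$; denote it by $C_H$. Nonconjugate subgroups give different classes.

(b) If $H\subset K$ are Young subgroups, then $C_K\le C_H$.

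(c) If $|c|\in\{11,17\}$, then $C_{\Delta_8}\le C_{S_4}$.

By 0.2(a), the $E$ with $H_E=\{1\}$ are exactly those with $\gamma(E)=C_c$. If $|c|=3$, only one other $E$ remains. Its class lies in the closure of $C_c$, as does that of every member of a family [GM00, 2.2].

If $|c|\in\{4,5\}$, the members which remain are $(g_2,1)$ and $(g_3,1)$, with $H=S_2$ and $H=S_3$. The table gives them and their classes. In each row the classes strictly decrease.

| $G$ | $(1,1)$ | $(g_2,1)$ | $(g_3,1)$ |
|---|---|---|---|
| $G_2$ | $\phi_{2,1}$: $G_2(a_1)$ | $\phi_{2,2}$: $\tilde A_1$ | $\phi''_{1,3}$: $A_1$ |
| $E_6$ | $\phi_{80,7}$: $D_4(a_1)$ | $\phi_{60,8}$: $A_3+A_1$ | $\phi_{10,9}$: $2A_2+A_1$ |
| $E_7$ | $\phi_{315,7}$: $E_7(a_5)$ | $\phi_{280,8}$: $D_6(a_2)$ | $\phi_{70,9}$: $A_5+A_1$ |
| $E_7$ | $\phi_{315,16}$: $D_4(a_1)$ | $\phi_{280,17}$: $(A_3+A_1)'$ | $\phi_{70,18}$: $2A_2+A_1$ |
| $E_8$ | $\phi_{1400,7}$: $E_8(b_5)$ | $\phi_{1344,8}$: $E_7(a_2)$ | $\phi_{448,9}$: $E_6+A_1$ |
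| $E_8$ | $\phi_{1400,8}$: $E_8(a_6)$ | $\phi_{1050,10}$: $D_7(a_1)$ | $\phi_{175,12}$: $E_8(b_6)$ |
| $E_8$ | $\phi_{1400,32}$: $D_4(a_1)+A_1$ | $\phi_{1050,34}$: $A_3+2A_1$ | $\phi_{175,36}$: $2A_2+2A_1$ |
| $E_8$ | $\phi_{1400,37}$: $D_4(a_1)$ | $\phi_{1344,38}$: $A_3+A_1$ | $\phi_{448,39}$: $2A_2+A_1$ |

If $|c|\in\{11,17\}$, the next table gives for each $H$ the dimensions of the $E\in c$ with $H_E=H$, and their common class.

| $H$ | dimensions, $F_4$ | class | dimensions, $E_8$ | class |
|---|---|---|---|---|
| $\{1\}$ | 12, 9, 6, 1 | $F_4(a_3)$ | 4480, 5670, 4536, 1680, 1400, 70 | $E_8(a_7)$ |
| $S_2$ | 16, 4 | $C_3(a_1)$ | 7168, 5600, 448 | $E_7(a_5)$ |
| $S_2\times S_2$ | 9, 4 | $B_2$ | 4200, 2688 | $D_6(a_2)$ |
| $S_3$ | 6 | $\tilde A_2+A_1$ | 3150, 1134 | $E_6(a_3)+A_1$ |
| $S_3\times S_2$ | | | 2016 | $A_5+A_1$ |
| $S_4$ | 4 | $A_2+\tilde A_1$ | 1344 | $D_5(a_1)+A_2$ |
| $S_5$ | | | 420 | $A_4+A_3$ |
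| $\Delta_8$ | 1 | $A_2$ | 168 | $D_4+A_2$ |

This gives (a), and (b), (c) are read off from the closure diagrams.

**3.3.** Statement 0.3(a) is 3.2(a). Each conjugacy class of subgroups in 3.1(a) comes from exactly one antispecial $E$, except that $\{1\}$ comes from none when $|c|\in\{4,11,17\}$; see [L19, 0.3, 0.4]. This gives 0.3(c).

To prove 0.3(b), let $E'=(x,\rho)$ occur in $[E]=S_{H,H'}$. By 0.2, $\rho$ occurs in $\mathbf C[(\mathcal G_c/H)^x]$.

Suppose first that $H$ is a Young subgroup. The stabilizer of a coset fixed by $x$ is a Young subgroup containing $x$, so it contains $Y(x)$. Hence $Y(x)$ is conjugate to a subgroup of $H$, and $\rho$ is trivial on $Z(x)\cap Y(x)$.

For $x=g'_2$ the group $Y(x)$ has index $2$ in $Z(x)$, so only two $\rho$ have this property. They are $1$ and $\epsilon''$, as one sees by applying the same argument to $E=E'=(g'_2,\epsilon'')$. Therefore $E'\ne(g'_2,\epsilon')$, so that $H_{E'}=Y(x)$. Now 3.2(b) gives $\gamma(E)\le\gamma(E')$.

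Suppose next that $H=\Delta_8$ and $E'\neq E$. Then $x$ is conjugate to an element of $S_4$, so $H_{E'}=Y(x)$ is conjugate to a subgroup of $S_4$. By 3.2(b),(c) we have $\gamma(E)\le C_{S_4}\le\gamma(E')$. Theorem 0.3 is proved.

**3.4.** We deduce Corollary 0.4 for any $G$. A left cell representation is $[E]$ for some antispecial $E$. So 0.4(a),(b) follow from 0.3(b),(c).

Every class lies in $\gamma(c)$ for some $c$. By 0.3(c), the only class which can fail to come from an antispecial representation is $C_c$ with $|c|\in\{4,11,17\}$. Its component group is $S_3$, $S_4$ or $S_5$, and every irreducible local system on it except the sign occurs in Springer's correspondence. Thus $\gamma^{-1}(C_c)$ has $2$, $4$ or $6$ elements. These are the members $(1,\rho)$ of $c$, and none of them is antispecial. This proves 0.4(c).

The sign local system on each of these three classes is cuspidal. Its label $(1,\mathrm{sgn})$ is the one which [L24, 2.3] matches with the pair $H=H'=\{1\}$. So the missing antispecial representation corresponds to the cuspidal local system.

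**3.5.** In types $G_2,F_4$ one may twist the labelling by the graph automorphism of $W$. The effect on $c^{as}$, for $|c|=4$ or $11$, is to replace its one-dimensional member by the other one-dimensional member of $c$. That member has class $C_c$, so 0.1(b) still holds.

In type $G_2$ the class $A_1$ is then missed. In type $F_4$ statement 0.1(a) then holds, because $A_2$ also comes from a family with one element. Thus the failure of 0.1(a) depends on the normalization in type $F_4$, but not in types $G_2,E_8$.

## 4. Complements

**4.1.** The almost special representations of [L24, 0.2] are obtained by selecting one $E\in c$ for each conjugacy class of subgroups $H_E$, namely the one with $H'$ largest. By 0.3(a), if $|c|\ne2$ then $\gamma$ maps them bijectively onto $\gamma(c)$. Hence 0.1(a) becomes true in every type if "antispecial" is replaced by "almost special".

**4.2.** In good characteristic the Springer correspondence is the same as over $\mathbf C$. Now let $G$ be classical in characteristic $2$. By [LSp85], two symbols have the same class if and only if they have the same multiset $U_{3,2}$ in types $B_n,C_n$, or the same multiset $U_{3,0}$ in type $D_n$ (with distinct rows).

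The number $|3h(j)-2|$ determines the integer $h(j)$. So Lemma 1.6(a) gives the following.

(a) In types $B_n,C_n$, the map $\gamma$ is injective on each family. In type $D_n$, its fibres on each family are the same as over $\mathbf C$.

Thus 0.1(b) holds for classical groups in every characteristic, and so does 0.1(a) in type $D_n$.

Neither statement holds for all groups in characteristic $2$. In type $B_2$ there are five classes and four antispecial representations. In type $F_4$ the two antispecial representations in the family of the reflection representation both go to $F_4(a_2)$; see [S85].

**4.3.** Let $r\ge1$. Give the Weyl group $W$ of type $B_n$ the weight function which is $1$ on the generators of $S_n$ and $r$ on the remaining generator. By [L03, Ch. 22, 23], $\mathrm{Irr}(W)$ is indexed by symbols of defect $r$ (with $m$ large), and the families are the equivalence classes.

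The constructible representations of a family $c$ are indexed by the diagrams $\beta$ with exactly $r$ free points. The one indexed by $\beta$ is the sum of the $E_h$ for which $h$ has opposite steps at the ends of each cup and step $1$ at each free point.

The group $W$ is also the relative Weyl group of the block of defect $r$ in the generalized Springer correspondence for $SO_N$, where $N=2n+r^2$. Let $\gamma_r$ be the resulting map from $\mathrm{Irr}(W)$ to the set of unipotent classes of $SO_N$. By [L84a, §13] we have $U(\gamma_r(E_\Lambda))=U_{1,0}(\Lambda)$.

**Proposition 4.4.** *Let $c$ be a family as in 4.3. On the constituents of each constructible representation of $c$, the map $\gamma_r$ takes a smallest value. This defines a bijection from the set of constructible representations of $c$ onto $\gamma_r(c)$.*

No very even class occurs, since the two rows of a symbol are distinct. By 1.6 and 1.7(b), Proposition 1.8 holds for $\gamma_r$ with $s=0$. So $\gamma_r(c)$ is indexed by the functions $|h|$, that is, by the nonnegative paths with $l$ steps from $0$ to $r$.

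Let $\beta$ have $r$ free points, and let $\nu_\beta(j)$ be the number of free points $<j$. The path $g_\beta=\nu_\beta+\delta_\beta$ gives a constituent of the representation indexed by $\beta$. As in 1.3, every constituent $E_h$ satisfies $|h|\le g_\beta$. Hence $\gamma_r(E_{g_\beta})$ is the smallest value.

Finally, $\beta\mapsto g_\beta$ is a bijection onto the set of nonnegative paths from $0$ to $r$. Its inverse joins each down step, proceeding from left to right, to the nearest preceding up step not yet used. ∎
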